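\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bbox}{\vrule height7pt width4pt depth1pt}

\begin{document}
\title{A short proof of the Keller--Pinchasi theorem on $n$ points whose
lines are pierced by $n$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ and $R$ be disjoint sets of $n$ points each in the plane, with no three
points of $P$ on a line. Keller and Pinchasi showed that if every line spanned
by two points of $P$ meets $R$ outside the segment joining these two points,
then $P \cup R$ lies on a cubic curve. We give a short, self-contained proof.
Its combinatorial part is a single pigeonhole argument at one edge of the
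convex hull of $P$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

By the Motzkin--Rabin theorem (see \cite{Ch70}), a finite non-collinear set of
red and blue points always spans a monochromatic line. Erd\H os and Purdy
\cite{EP78} asked how many red points it takes to prevent all the blue lines.
Suppose that the blue points form a set $P$ of $n$ points in \emph{general
position}, meaning that no three are collinear. How small can a set $R$ be if
it is disjoint from $P$ and pierces every line spanned by $P$?

For $n>4$ the answer is $n$. The lower bound is easy for odd $n$. For even $n$
it is due to Ackerman, Buchin, Knauer, Pinchasi, and Rote \cite{ABKPR08}, and
other proofs were found by Mili\'cevi\'c \cite{M18} and by Pinchasi and
Polyanskii \cite{PP20}. The bound is attained by a regular $n$-gon together
with the $n$ points at infinity of its chords. Jamison \cite{J86} proved that,
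up to affine maps, this is the only example with $R$ on the line at infinity.
It lies on the union of a conic and a line, and further examples come from
cosets of finite subgroups of irreducible cubics. This suggests the following.

\begin{conjecture}[Mili\'cevi\'c \cite{M18}]\label{conjecture:main}
If the lines spanned by a set $P$ of $n$ points in general position are pierced
by a set $R$ of $n$ points disjoint from $P$, then some cubic curve contains
$P \cup R$.
\end{conjecture}

Bhore and Swanepoel \cite{BS26} verified the conjecture for $n=5$. Makhul and
Pinchasi \cite{MP21} studied the group structure of the examples that lie on a
cubic. Our subject is the theorem of Keller and Pinchasi, which confirms the
conjecture when all the lines are pierced from the outside.

\begin{theorem}[Keller and Pinchasi \cite{KP20}]\label{theorem:main}
Let $P$ be a set of $n$ points in general position in the plane, and let $R$ be
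a set of $n$ points disjoint from $P$. Assume that for all distinct
$x,y \in P$, the line $xy$ contains a point of $R$ that is not on the segment
$xy$. Then $P \cup R$ lies on a cubic curve.
\end{theorem}

Here a cubic curve is the zero set of a nonzero real cubic form, possibly
reducible. We allow points of $R$ to be at infinity, where they are outside
every segment.

We keep the two-step plan of \cite{KP20}, whose arXiv text is the basis of the
comparisons below. The first step is to index $P$ and $R$ by residues modulo
$n$ so that $x_i$, $x_j$, and $r_{i+j}$ are always collinear, and this is where
most of the saving is made. In \cite{KP20} the indexing is reached through the
Erd\H os--Purdy bound quoted above, a double count of tangent lines, a study of
the second convex layer of $P$, and a rotation argument. We use none of these.
Instead we compare the angular orders at the two ends of one edge of the convex
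hull (Claim \ref{claim:edge}), and obtain convex position and the indexing
together. The closest earlier argument we know is in Case 2.2 of Pilatte
\cite{P18}, who matches in order the parallel chords at two adjacent vertices
of a polygon already known to be convex.

The second step extends a cubic from point to point by Chasles' theorem. This
method is used by Green and Tao \cite{GT13}, by Elekes and Szab\'o \cite{ES13},
and in \cite{KP20}, and we claim no novelty for it. We arrange it as one
induction step (Claim \ref{claim:shift}) that works for every $n \geq 6$,
regardless of parity. The second of its three configurations is that of
\cite[Claim 2.2]{KP20}. That configuration cannot drive the induction alone,
because shifting it brings in two new points at once, and our third
configuration supplies one of the two. The case $n=5$ takes one more paragraph.

\section{Proof of Theorem \ref{theorem:main}}

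A cubic form has ten coefficients, so any nine points lie on a cubic curve. We
may therefore assume that $n \geq 5$.

For each pair of distinct points $x,y \in P$, fix a point $r(x,y)=r(y,x)$ of
$R$ on the line $xy$ and outside the segment $xy$. If $z$ is a third point of
$P$, then the lines $xy$ and $xz$ meet only at $x$, which is not in $R$. Hence
\begin{equation}\label{eq:distinct}
r(x,y) \text{ is not on the line } xz, \text{ and in particular }
r(x,y) \neq r(x,z).
\end{equation}

\begin{claim}\label{claim:edge}
Let $a$ be a vertex of the convex hull of $P$. Let $b,y_1,\ldots,y_m$, where
$m=n-2$, be the other points of $P$ in counterclockwise order as seen from $a$.
Then:
\begin{enumerate}
\item[(i)] $b$ is a vertex of the convex hull, and $y_1,\ldots,y_m,a$ are in
counterclockwise order as seen from $b$;
\item[(ii)] $r(b,y_j)=r(a,y_{j+1})$ for $1 \leq j<m$;
\item[(iii)] every point of $R$ equals $r(x,y)$ for some $x,y \in P$.
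\end{enumerate}
\end{claim}

\noindent {\bf Proof.}
All the $y_j$ are to the left of the directed line $ab$, so $ab$ is an edge of
the convex hull. For a point $z$ off the line $ab$, let $\alpha(z) \in (0,\pi)$
be the angle by which this line must turn counterclockwise about $a$ to pass
through $z$. Let $\beta(z) \in (0,\pi)$ be the angle by which it must turn
clockwise about $b$ to pass through $z$. Thus $\alpha(y_j)$ and $\beta(y_j)$
are the angles of the triangle $aby_j$ at $a$ and at $b$, and
$\alpha(y_1)<\cdots<\alpha(y_m)$.

Put $u_j=r(a,y_j)$ and $v_j=r(b,y_j)$ for $1 \leq j \leq m$. By
\eqref{eq:distinct}, these points are off the line $ab$. As a line turns about
$a$ through the angles from $0$ to $\alpha(y_j)$, its intersection with the
line $by_j$ runs along the segment $by_j$, and so it never meets $v_j$. This
observation, and the same one with $a$ and $b$ exchanged, give
\[
\alpha(v_j)>\alpha(y_j)=\alpha(u_j)
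\qquad \text{and} \qquad
\beta(u_j)>\beta(y_j)=\beta(v_j).
\]

By \eqref{eq:distinct}, $r(a,b),u_1,\ldots,u_m$ are $n-1$ distinct points of
$R$. Call the remaining point $u_{m+1}$. The point $v_j$ is not $r(a,b)$, and
by the first inequality it is none of $u_1,\ldots,u_j$. Therefore
\[
v_j \in \{u_{j+1},\ldots,u_{m+1}\}.
\]
But $v_1,\ldots,v_m$ are distinct, again by \eqref{eq:distinct}. This forces
$v_m=u_{m+1}$, then $v_{m-1}=u_m$, and so on down to $v_1=u_2$, which proves
(ii) and (iii). Finally, for $1 \leq j<m$ the second inequality gives
\[
\beta(y_j)=\beta(v_j)=\beta(u_{j+1})>\beta(y_{j+1}),
\]
which proves (i).
\bbox

\medskip

Let $x_0$ be a vertex of the convex hull of $P$, and let $x_1,\ldots,x_{n-1}$
be the other points in counterclockwise order as seen from $x_0$. From now on
indices are taken modulo $n$. By (i) and induction, every $x_i$ is a vertex of
the convex hull and sees $x_{i+1},\ldots,x_{i+n-1}$ in counterclockwise order.
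So (ii) applies with $a=x_i$ and $b=x_{i+1}$ for every $i$, and gives
\begin{equation}\label{eq:slide}
r(x_{i+1},x_j)=r(x_i,x_{j+1})
\quad \text{whenever $i,\ i+1,\ j,\ j+1$ are distinct modulo $n$.}
\end{equation}
Picture the indices as the vertices of a regular $n$-gon. The pairs with a
given sum $k$ form a class of parallel chords, and \eqref{eq:slide} says that
neighboring chords in a class receive the same point of $R$. Hence the whole
class receives a single point, which we call $r_k$. By (iii) we have
$R=\{r_0,\ldots,r_{n-1}\}$, so the $r_k$ are distinct. The first step is
complete:
\begin{equation}\label{eq:collinear}
x_i,\ x_j,\ r_{i+j} \text{ are collinear whenever } i \not\equiv j \pmod n.
\end{equation}

\subsection{Passing a cubic curve through $P \cup R$}

We recall Chasles' theorem, together with its standard proof.

\begin{theorem}[Chasles]\label{theorem:Chasles}
Let $\ell_1,\ell_2,\ell_3,m_1,m_2,m_3$ be six distinct lines such that the nine
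points $\ell_i \cap m_j$ are distinct. A cubic curve that contains eight of
these points contains all nine.
\end{theorem}

\noindent {\bf Proof.}
Identify each line with a linear form defining it. Suppose that the cubic form
$F$ vanishes at all the points except perhaps $\ell_3 \cap m_3$. On $\ell_1$ it
vanishes at the three zeros of $m_1m_2m_3$, so $F=\lambda m_1m_2m_3+\ell_1Q$
for a constant $\lambda$ and a quadratic form $Q$. Now $Q$ vanishes at three
points of $\ell_2$, so $Q=\ell_2L$ with $L$ linear. In turn $L$ vanishes at two
points of $\ell_3$, so $L=\mu\ell_3$. Thus
$F=\lambda m_1m_2m_3+\mu\ell_1\ell_2\ell_3$, which vanishes at
$\ell_3 \cap m_3$.
\bbox

\medskip

For every $i$, consider the set
\[
S_i=\{x_i,x_{i+1},\ldots,x_{i+5},\ r_{2i+3},r_{2i+4},r_{2i+5}\}.
\]

\begin{claim}\label{claim:shift}
Let $n \geq 6$. Every cubic curve that contains $S_i$ also contains $S_{i+1}$.
\end{claim}

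\noindent {\bf Proof.}
Adding $1$ to the index of every $x$ and $2$ to the index of every $r$
preserves \eqref{eq:collinear}, so we may take $i=0$. We are given a cubic
through $x_0,\ldots,x_5,r_3,r_4,r_5$, and must show that it passes through
$r_6$, $r_7$, and $x_6$. Consider the arrays
\[
\begin{array}{ccc}
x_0 & x_4 & r_4\\
x_5 & \boxed{r_6} & x_1\\
r_5 & x_2 & x_3
\end{array}
\qquad\qquad
\begin{array}{ccc}
x_0 & x_3 & r_3\\
x_5 & \boxed{r_7} & x_2\\
r_5 & x_4 & x_1
\end{array}
\qquad\qquad
\begin{array}{ccc}
x_0 & x_3 & r_3\\
\boxed{x_6} & r_7 & x_1\\
r_6 & x_4 & x_2
\end{array}
\]
If $n=6$, then $x_6=x_0$ is already on the cubic and we discard the third
array. In each array that we use, the nine entries are distinct points, and
every row and every column is collinear by \eqref{eq:collinear}. The six lines
of an array are distinct, since they are spanned by six different pairs of
points of $P$. Apply Theorem \ref{theorem:Chasles} to the arrays from left to
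right. Each time the eight unboxed points are known to be on the cubic, and
therefore so is the boxed point.
\bbox

\medskip

For $n \geq 6$, take a cubic curve through the nine points of $S_0$. By Claim
\ref{claim:shift} it contains every $S_i$, and the union of these sets is
$P \cup R$.

It remains to treat $n=5$. This case is covered by \cite{BS26}, but the device
in Pl\"ucker's classical proof of Pascal's theorem settles it directly. Let
$Q=0$ be a conic through $P$. It is nondegenerate, because two lines cannot
cover $P$. Let $A$ be the product of the linear forms of the five sides
$x_ix_{i+1}$, and let $B$ be the same product for the five diagonals
$x_ix_{i+2}$. Both quintics are singular at every $x_i$. Both vanish at every
$r_k$, since by \eqref{eq:collinear} each $r_k$ is on the line of a side and on
the line of a diagonal. As $A$ and $B$ are not proportional, some nonzero
combination $F=\lambda A+\mu B$ vanishes at a sixth point of the conic. Then
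$F$ meets the conic at least $5 \cdot 2+1>10$ times, counting multiplicities,
so by B\'ezout's theorem $F=QC$ for a nonzero cubic form $C$. No $r_k$ is on
the conic, because a line $x_ix_j$ meets the conic only at $x_i$ and $x_j$.
Hence $C(r_k)=0$. At $x_i$ we have $0=\nabla F(x_i)=C(x_i)\nabla Q(x_i)$ and
$\nabla Q(x_i) \neq 0$, so $C(x_i)=0$ as well. Thus the cubic $C=0$ contains
$P \cup R$, and Theorem \ref{theorem:main} is proved.
\bbox

\end{document}
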